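\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\A}{\mathcal A}
\newcommand{\Pb}{\mathcal P}
\newcommand{\Cut}{\mathcal C}
\newcommand{\E}{\mathbb E}

\title{Nilpotent noncommutativity and renormalization of\\
$\lambda\Phi^4$ theory to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean $\lambda\Phi^4$ theory with the ordinary massive propagator is
studied to all orders on the four-dimensional spaces whose coordinates
close a nonabelian nilpotent Lie algebra. There are two such algebras.
In both, the deformed conservation law improves the power counting of
planar as well as nonplanar graphs.

For the filiform algebra the only divergent skeleton graphs are the
tadpole and the sunset. Once these are subtracted, all Green functions
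are finite to all orders, with no renormalization of the coupling. For
the Heisenberg algebra, with the two-point function normalized to the
free one, only the planar one-loop bubble has to be subtracted. The bare
coupling is a function of momentum, which is found in closed form, and
its one-loop flow is exact. In both cases the counterterms are
necessarily nonlocal.
\end{abstract}

\section{Introduction}

One of the oldest reasons for letting coordinates fail to commute is the
hope of taming ultraviolet divergences. A constant commutator does not
achieve this. Planar graphs diverge exactly as in the commutative
theory~\cite{Filk}, while nonplanar graphs develop infrared
singularities~\cite{MRS}. The well-known renormalizable models in this
setting have a modified propagator~\cite{GW,GMRT}. For commutators of
the Lie type, finite theories have been obtained from the compact
algebra $su(2)$~\cite{FK,VW}, and in general the finiteness of the
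one-loop two-point function is tied to the integrability of the
propagator~\cite{Hersent}. Braided quantization removes the nonplanar
mixing, but does not by itself remove the ultraviolet
divergences~\cite{HM,BDS}.

Here we consider four coordinates obeying
\begin{equation}
[x^\mu,x^\nu]=i\,\Lambda^{\mu\nu}{}_{\omega}\,x^\omega ,
\label{comm}
\end{equation}
with nonzero nilpotent structure constants. Bertolami and
Guisado~\cite{BG} showed that such a deformation leaves the free theory
intact and changes the conservation law at the vertices, and they
examined the two-point function to first order in the coupling.
Independently, Robbins and Sethi~\cite{RS} computed the one-loop
two-point function in two examples taken from string theory, and raised
the question of the perturbative consistency of these theories.
One-loop results also exist for a bounded position-dependent
commutator~\cite{GGR} and for general Lie algebras~\cite{Hersent}. We
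know of no result beyond one loop for the nilpotent models.

We shall treat all orders, all Green functions and all the
algebras~(\ref{comm}), keeping the usual propagator and the usual
quantization. Up to isomorphism there are two algebras. For the
three-step (filiform) one, the theory is super-renormalizable, in the
sense that only two skeleton graphs diverge. Both have two legs, so the
coupling constant is not renormalized. For the two-step (Heisenberg)
one, the quadratic counterterm is used to make the full propagator equal
to the free one, and all remaining divergences are removed by the
explicit bare coupling~(\ref{bare}).

The mechanism is simple. The product of two momenta of size $R$
contains their commutator, which is typically of size $R^2$. All the
lines at a vertex can therefore have size $R$ only in a small part of
the integration region. We combine estimates of this volume with the
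standard multiscale form of Weinberg's theorem~\cite{Weinberg,Rivasseau}.
The use of volume gains to single out bubble chains comes from the
theory of Fermi surfaces~\cite{FST,Salmhofer}, where the gain has a
different origin. That group-valued delta functions can damp loop
integrals was noticed in ref.~\cite{IS}.

Our results are Euclidean and hold order by order in the coupling.
Renormalization is not meant here in the sense of local counterterms,
which already fail at one loop.

\section{Mathematical formulation}

\subsection{The group of momenta}

Put $[k,q]_\omega=-k_\mu q_\nu\Lambda^{\mu\nu}{}_\omega$. By the
classification of nilpotent Lie algebras of dimension
four~\cite{deGraaf}, there are linear coordinates $k=(a,b,z,w)$ in which
\begin{equation}
[k,k']=\bigl(0,\;0,\;ab'-a'b,\;\sigma\,(az'-a'z)\bigr),
\qquad \sigma=0\ \text{or}\ 1 .
\label{bracket}
\end{equation}
The case $\sigma=0$ is the Heisenberg algebra with one more commuting
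direction, and is the model used for the loop calculation of
ref.~\cite{BG}. The case $\sigma=1$ is the filiform algebra, invoked
there in connection with the GZK cutoff. The coordinates need not be
orthonormal: $k^2$ denotes an arbitrary positive definite quadratic
form. We write $\|k\|=\max(|a|,|b|,|z|,|w|)$ and $k_\perp=(a,b)$.

Fourier modes multiply as $e_*^{ik\cdot x}*e_*^{iq\cdot x}
=e_*^{i(k\circ q)\cdot x}$, where
\begin{equation}
k\circ q=k+q+\tfrac12[k,q]+\tfrac1{12}\bigl[k-q,[k,q]\bigr].
\label{BCH}
\end{equation}
This is a group law with inverse $-k$, and it is additive on $k_\perp$.
Left and right multiplications are triangular maps with unit Jacobian.
In particular $\delta(k_1\circ\cdots\circ k_n)$ is cyclically symmetric.

\subsection{Feynman rules}
\label{rules}

With $g=\lambda/6$ and $m>0$, the action is
\begin{equation}
S=\int_* d^4x\left[\frac12\partial_\mu\Phi*\partial^\mu\Phi
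+\frac{m^2}{2}\Phi*\Phi+\frac g4\,\Phi*\Phi*\Phi*\Phi\right].
\end{equation}
Its Feynman graphs are ribbon graphs. A vertex whose incoming momenta
are $k_1,\dots,k_4$, in cyclic order, has the weight
$-g(2\pi)^4\delta(k_1\circ k_2\circ k_3\circ k_4)$, and the propagator is
$\Delta(k)=1/(k^2+m^2)$~\cite{BG}. We regularize it by
\begin{equation}
\Delta_M(k)=\int_{1/M^2}^\infty ds\,e^{-s(k^2+m^2)}\le\Delta(k),
\qquad M\ge m .
\end{equation}
All graphs below are connected and have $N\ge2$ external legs. In
estimates we omit the factors $-g$ and $2\pi$ and the outermost
propagators. The letters $C$ and $\delta$, when used as constants, denote
positive numbers that may depend on the graph, on $m$ and on the metric.

To solve the delta functions, choose one leg as the \emph{root} and
choose a spanning tree $T$. The internal lines outside $T$ are the
\emph{loop lines}. Their momenta, together with those of the legs other
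than the root, are the \emph{free momenta}. For $t\in T$, let $X_t$ be
the set of vertices that $t$ separates from the root in $T$, and let
$\Cut_t$ be the set of loop lines with exactly one end in $X_t$.

Working from the leaves, we solve each delta function for the line that
points towards the root. Every Jacobian is one. Hence the product of the
delta functions is a well-defined positive measure, and for \emph{every}
tree it is the Lebesgue measure of the free momenta. The momentum that
flows through $t$ towards the root is an ordered product
\begin{equation}
k_t=l_1\circ\cdots\circ l_n
\label{word}
\end{equation}
of the free momenta entering the vertices of $X_t$. A line of $\Cut_t$,
or a leg attached to $X_t$, occurs once in this product. A loop line
with both ends in $X_t$ occurs twice, with opposite signs. The same
description applies to the root leg, with all vertices in place of
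$X_t$.

By eqs.~(\ref{bracket}) and~(\ref{BCH}), the last two components of
$k_t$ are
\begin{equation}
z_t=\sum_i z_i+\Omega_t(a,b),\qquad
w_t=\sum_i w_i+\sigma\,\Omega_t(a,z)+\sigma\,\Theta_t(a,b),
\label{components}
\end{equation}
where $\Theta_t$ is a cubic polynomial and
\begin{equation}
\Omega_t(a,y)=\frac12\sum_{i<j}(a_iy_j-a_jy_i)
=\sum_{e,f}\Omega_t^{ef}a_ey_f .
\end{equation}
In the last sum $e$ and $f$ label the free momenta, and $\Omega_t^{ef}$
is antisymmetric. If $e\ne f$ occur $n_e$ and $n_f$ times in
eq.~(\ref{word}), then $2\Omega_t^{ef}$ is a sum of $n_en_f$ signs. Thus,
for distinct loop lines and whatever the genus of the graph,
\begin{equation}
2\Omega_t^{ef}\ \text{is an integer, which is odd if and only if}\
e,f\in\Cut_t .
\label{parity}
\end{equation}

Since momentum is not conserved, an amplitude is a measure in all $N$
external momenta. We call it \emph{finite} if its limit for
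$M\to\infty$ exists on Schwartz test functions and is a measure of
polynomial growth.

\subsection{Skeletons}

A half-line \emph{leaves} a set of vertices if it is attached to the set
and is either an external leg or part of a line ending outside the set.
A graph with $N\ge4$ is a \emph{skeleton} if at least four half-lines
leave every nonempty set of vertices. For $N=2$ we require this of every
nonempty proper subset. These are the usual graphs without self-energy
insertions. The two-point skeletons with one and two vertices are the
\emph{tadpole} and the \emph{sunset}, each with its various cyclic
orderings. In a skeleton other than the tadpole no line joins a vertex
to itself and, if $N=2$, the two legs are attached to different
vertices.

We use the skeleton expansion (see e.g.\ ref.~\cite{CJT}), which is
combinatorial and does not need translation invariance. If a
counterterm $\frac12\Phi K_M\Phi$ is added to the action, the full
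two-point function $G$ is the unique formal power series obeying
\begin{equation}
G=\Delta_M+\Delta_M\Sigma\,G,\qquad
\Sigma=\sum_\gamma\Sigma_\gamma[G]-K_M .
\label{Dyson}
\end{equation}
Here $\Sigma_\gamma[G]$ is the two-point skeleton $\gamma$ with $G$ on
its internal lines. The connected functions with $N\ge4$ are the sums of
the $N$-point skeletons with $G$ on all lines and legs.

\subsection{The tadpole and the sunset}
\label{divergent}

The planar tadpole has its commutative value and diverges quadratically.
In the nonplanar tadpole, with incoming momenta $p=(a,b,z,w)$ and $p'$
and loop momentum $q$, the vertex imposes $-p'=q\circ p\circ(-q)$, that
is
\begin{equation}
-(p+p')=(0,0,\xi,\sigma\zeta),\qquad \xi=a_qb-ab_q,\qquad
\zeta=a_q(z+\xi/2)-az_q .
\end{equation}
Let $\sigma=1$ and $a\neq0$. Fixing $\xi$ and $\zeta$ confines $q$ to an
affine plane, so the density of the graph in these two variables is
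\begin{equation}
\frac1{a^2}\int da_q\,dw_q\,\Delta_M(q)
=\frac{2\pi\ln M}{|a|\sqrt{a^2+b^2+(z+\xi/2)^2}}+O(1),
\end{equation}
where the coefficient is written for orthonormal coordinates. For
$\sigma=0$ the plane is replaced by a three-dimensional space and the
divergence is proportional to $M/|p_\perp|$. Divergences of these two
types were found in ref.~\cite{RS}. They are not polynomial in the
momenta, so $K_M$ cannot be local. The finite expression given in
ref.~\cite{BG} assumes that the matrix $\ad_p\ad_p^{\,T}$ is invertible,
which never happens because $\ad_pp=0$.

The planar sunset is
$\int d^4q\,d^4q'\,\Delta(q)\Delta(q')\Delta(p\circ q\circ q')$. For
$|a_q|,|a_{q'}|\le1$, the product $p\circ q\circ q'$ is an affine
function, with bounded coefficients, of the remaining variables
$y\in\mathbb R^6$. The integrand is then at least $(1+|y|)^{-6}/C$, and
the integral diverges for every $p$.

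\section{Power counting}

\subsection{Insertions and sectors}

If one leg of a two-point graph is the root and the momentum $p$ of the
other is held fixed, the amplitude without cutoff is a positive measure
$K(p,dp')$, concentrated on $p'_\perp=-p_\perp$. We call the graph
\emph{admissible} if, for some $\eta>0$ and both choices of the root,
\begin{equation}
\sup_p\int K(p,dp')\,\bigl(1+\|p\|+\|p'\|\bigr)^\eta<\infty .
\label{admissible}
\end{equation}
A string of admissible graphs joined by propagators is admissible,
since $\Delta$ is bounded.

Consider a skeleton other than the tadpole. Each of its lines, and for
$N\ge4$ also each leg, may carry one admissible \emph{insertion}. We
regard an insertion as a two-valent vertex. It divides a line into two
internal lines, or a leg into an internal line and a leg. For $N\ge4$ we
integrate all external momenta over $\|p_i\|\le R_0$, with $R_0\ge1$. For
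$N=2$ we fix $p$, integrate over all $p'$, and set $R_0=1$ in the
formulae. All constants will be independent of $p$.

A \emph{sector} assigns to each internal line a scale
$R_e\in\{1,2,4,\dots\}$, and is the region $R_e/2<\|k_e\|\le R_e$, the
lower limit being absent when $R_e=1$. Let $\A_R$ be its contribution to
the amplitude, and let $\bar R=\max_eR_e$. The number of sectors with a
given $\bar R$ is polynomial in $\ln\bar R$. The graph is therefore
finite, by dominated convergence, if
\begin{equation}
\A_R\le C\,R_0^{\,C}\,\bar R^{-\delta}.
\label{goal}
\end{equation}

In each sector we choose a \emph{maximal} spanning tree, that is, one
with $R_t\ge R_e$ whenever $e\in\Cut_t$. Any tree that maximizes
$\prod_{t\in T}R_t$ has this property. Each propagator is at most
$CR_e^{-2}$ and each loop momentum ranges over a volume $CR_e^4$, so
\begin{equation}
\A_R\le C\,R_0^{4N}\,W\,\Pb,\qquad
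W=\prod_{e\notin T}R_e^{2}\prod_{t\in T}R_t^{-2}.
\label{sector}
\end{equation}
Here the integrated free momenta are independent and uniformly
distributed on their cubes $\|k_e\|\le R_e$, $\|p_i\|\le R_0$, and $\Pb$
is the probability that $\|k_t\|\le R_t$ for all $t\in T$ and, when
$N\ge4$, that the root momentum also lies in its cube. Averages are
denoted by $\E$.

At an insertion, the momentum passed on towards the root is distributed
according to $K(k,dk')$. This is the routing of section~\ref{rules} with
the tree continued inside the insertion. By eq.~(\ref{admissible}) the
kernel has mass at most one after division by a constant, and this is
how it enters $\Pb$. The same equation shows that, if a line $e$ is
attached to an insertion, eq.~(\ref{sector}) also holds with
$R_e^{-\eta}$ in place of $\Pb$.

\subsection{The commutative bound}

For $j\ge1$, let $H$ run over the connected components of the subgraph
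formed by the lines with $R_e\ge2^j$. A maximal tree restricts to a
spanning tree of each $H$. Suppose that $H$ has $I$ lines, $L$ loops and
$V_2$ insertions, and that $N_H$ half-lines at its vertices do not belong
to its lines. Counting half-lines gives
\begin{equation}
W=\prod_{j\ge1}\prod_H2^{\,\omega(H)},\qquad
\omega(H)=4L-2I=4-N_H-2V_2 .
\end{equation}
The number $N_H$ is even and positive, so $\omega(H)\le0$ if $V_2\ge1$.
If $V_2=0$, the skeleton property gives $N_H\ge4$, unless $H$ is a whole
two-point skeleton without insertions. We call such a graph a
\emph{bare self-energy}. Hence, for any scales and any maximal tree,
\begin{equation}
W\le\bigl(\min_eR_e\bigr)^2\quad\text{for a bare self-energy},\qquad
W\le1\quad\text{otherwise}.
\label{Weinberg}
\end{equation}

Let $R_t^*$ be the largest scale in $\Cut_t$, with $R_t^*=1$ if $\Cut_t$
is empty. If every $R_t$ is lowered to $R_t^*$, the tree remains maximal.
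Calling $W^*$ the resulting value of $W$, we have
\begin{equation}
W=\tau^2W^*,\qquad \tau=\prod_{t\in T}\frac{R_t^*}{R_t}\le1,\qquad
W^*\le\begin{cases}r^2&\text{for a bare self-energy},\\
1&\text{otherwise},\end{cases}
\label{Wstar}
\end{equation}
where $r$ is the smallest scale of a loop line.

If there are no loop lines, then $\tau\le1/\bar R$ and eq.~(\ref{goal})
follows. Otherwise let $h$ be a loop line of largest scale. Its
\emph{cycle} consists of $h$ and the tree lines $t$ with $h\in\Cut_t$.
From the definitions,
\begin{equation}
\bar R\le R_h/\tau,\qquad
R_h=R_t^*\le R_t\le R_h/\tau\quad\text{for $t$ on the cycle}.
\label{cycle}
\end{equation}

\subsection{Volume estimate}

Any improvement on commutative power counting must come from $\Pb$. We
use the inequality of Brudnyi and Ganzburg~\cite{BrGa}: if $Q$ is a real
polynomial of degree at most $d$, $U\subset\mathbb R^n$ is a convex body
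and $E\subset U$ has positive measure, then
$\sup_U|Q|\le(4n|U|/|E|)^d\sup_E|Q|$. All norms on the polynomials of a
given degree are equivalent. So, if $Q$ has degree at most two and one of
its coefficients has modulus $S$, then for uniform variables on
$[-1,1]^n$
\begin{equation}
\operatorname{Prob}\bigl(|Q|\le\varepsilon\bigr)\le
C\,(\varepsilon/S)^{1/2}.
\label{sublevel}
\end{equation}
The constant does not depend on the other coefficients.

\section{The filiform model}

Throughout this section $\sigma=1$.

\subsection{Logarithmic divergences}

If the cycle of $h$ passes through an insertion, a line of scale at least
$R_h$ is attached to that insertion, and we gain a factor $R_h^{-\eta}$.

Suppose that it does not. The cycle has at least two vertices, so $h$
has an end $v$ which is not the vertex of the cycle nearest to the root.
Let $t$ be the tree line leading from $v$ towards the root. Then
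$h\in\Cut_t$ and, with a suitable orientation of $h$,
\begin{equation}
k_t=u\circ k_h\circ u' .
\end{equation}
The factors $u$ and $u'$ come from the other two half-lines at $v$. They
are independent of $k_h$, because $X_t$ contains no other end of $h$. By
eq.~(\ref{BCH}), $k_t$ is a polynomial of degree two in $k_h$, with
quadratic part
\begin{equation}
\tfrac1{12}\bigl[k_h,[k_h,P]\bigr]
=\bigl(0,0,0,\tfrac1{12}a_h(a_hb_P-a_Pb_h)\bigr),\qquad P=u+u' .
\end{equation}
We keep only the condition $|w_t|\le R_t$ and average over $k_h$ first.
Equation~(\ref{sublevel}) gives
\begin{equation}
\Pb\le C\,\bigl(R_t/R_h^2\bigr)^{1/2}\;\E\,|P_\perp|^{-1/2}.
\end{equation}

At least four half-lines leave $X_t$. Two of them belong to $t$ and $h$,
and at most one carries a momentum that is held fixed. So a further one
carries an integrated free momentum $k_f$. Transverse momentum is
conserved at all vertices and insertions, and therefore $P_\perp$ equals
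$\pm k_{f\perp}$ plus terms independent of $k_f$. Since $k_{f\perp}$ is
uniform on a square of side at least two, $\E|P_\perp|^{-1/2}\le C$. By
eq.~(\ref{cycle}), $\Pb\le C(\tau R_h)^{-1/2}$.

In both cases eqs.~(\ref{sector}), (\ref{Wstar}) and~(\ref{cycle}) yield
\begin{equation}
\A_R\le C\,R_0^{4N}\,W^*\,\bar R^{-\delta}.
\label{firstgain}
\end{equation}
This proves eq.~(\ref{goal}) for every graph under consideration except
the bare self-energies.

\subsection{Quadratic divergences}

Let the graph be a bare self-energy with at least three vertices, and
hence with $L\ge3$ loops. To beat the factor $r^2$ in eq.~(\ref{Wstar}) we
need more than two inverse powers of $r$. We obtain them from the
conditions on any two distinct tree lines $t_1$ and $t_2$.

In the expression~(\ref{components}) for $z_t$, the sum $\sum_iz_i$
contains only the lines of $\Cut_t$, whose scales are at most $R_t$, and
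possibly the fixed momentum $p$. Thus $|z_t|\le R_t$ confines
$\Omega_t(a,b)$ to a fixed interval of length $CR_t$. For fixed $a$, $b$
and $w$ variables, $|w_t|\le R_t$ confines $\Omega_t(a,z)$ to an interval
of length $2R_t$. At fixed $a$, these conditions involve the same linear
form, applied first to the $b$'s and then to the $z$'s.

Rescale each loop momentum by its scale, so that $a\in[-1,1]^L$, and
define the antisymmetric $L\times L$ matrices
\begin{equation}
(F_i)_{fe}=\Omega_{t_i}^{ef}\,R_eR_f/R_{t_i},\qquad i=1,2 .
\end{equation}
Averaging over the $z$'s and then over the $b$'s, we find
\begin{equation}
\Pb\le\E\,\rho(a)^2,\qquad
\rho(a)=\sup_{c_1,c_2}\operatorname{Prob}_y\Bigl(
\bigl|(F_ia+\beta_i)\cdot y-c_i\bigr|\le C,\ i=1,2\Bigr),
\label{rho}
\end{equation}
where $y$ is uniform on $[-1,1]^L$ and the vectors $\beta_i$ depend only
on $p$ and the scales.

Let $D$ be the area of the parallelogram spanned by $F_1$ and $F_2$ for
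the Hilbert--Schmidt scalar product. We first bound $D$ from below. By
the skeleton property, each $\Cut_{t_i}$ has at least two elements.
Moreover $\Cut_{t_1}\ne\Cut_{t_2}$. Otherwise only $t_1$, $t_2$ and
possibly the leg $p$ would leave the symmetric difference of $X_{t_1}$
and $X_{t_2}$, which is a nonempty proper set of vertices. Say that
$\Cut_{t_2}\not\subset\Cut_{t_1}$. We can then choose pairs
$\{e_i,f_i\}\subset\Cut_{t_i}$, each containing a line of scale
$R_{t_i}^*$, such that $\{e_2,f_2\}\not\subset\Cut_{t_1}$. By
eq.~(\ref{parity}) the $2\times2$ integer matrix
$2\Omega_{t_i}^{e_jf_j}$ is triangular modulo two, with odd diagonal, so
its determinant is at least one in modulus. The area $D$ is no smaller
than the corresponding minor of the pair $F_1,F_2$, and therefore
\begin{equation}
D\ge\frac{R_{e_1}R_{f_1}R_{e_2}R_{f_2}}{4R_{t_1}R_{t_2}}
\ge\frac{\tau r^2}{4}.
\label{area}
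\end{equation}

Next we bound $\E\rho^2$ in terms of $D$. A rotation of the pair
$(F_1,F_2)$ only changes the constant in eq.~(\ref{rho}). We may thus
assume that $F_i=S_i\hat F_i$, with $\hat F_1,\hat F_2$ orthonormal,
$S_1\ge S_2>0$ and $S_1S_2=D$. Put $Y_i=\hat F_ia+\beta_i/S_i$ and
$Y=(Y_1,Y_2)$. The volumes of one slab, and of the intersection of two
slabs, in the cube give
\begin{equation}
\rho\le\frac{C}{S_1|Y_1|},\qquad
\rho\le\frac{C}{S_2|Y|},\qquad
\rho\le\frac{C}{D\,|Y_1\wedge Y_2|}.
\label{slabs}
\end{equation}
The three denominators are controlled by the following facts.
\begin{enumerate}
\item $\hat F_1$ has rank at least two, being antisymmetric and nonzero.
\item The map $a\mapsto(\hat F_1a,\hat F_2a)$ has rank at least three.
Otherwise both forms would descend to a quotient of dimension two, where
all antisymmetric forms are proportional.
\item The quadratic map $a\mapsto\hat F_1a\wedge\hat F_2a$ is not zero.
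Otherwise $\hat F_2a=\mu(a)\hat F_1a$ whenever $\hat F_1a\ne0$. Comparing
$a$, $a'$ and $a+a'$ shows that $\mu(a)=\mu(a')$ when $\hat F_1a$ and
$\hat F_1a'$ are independent. By the first fact $\mu$ is then constant,
and $\hat F_2=\mu\hat F_1$, a contradiction.
\end{enumerate}
The orthonormal pairs form a compact set. Hence the second singular
value in the first case, the third singular value in the second, and the
largest coefficient in the third are bounded away from zero. Using
eq.~(\ref{sublevel}) in the last case, we obtain, uniformly in the
$\beta_i$,
\begin{equation}
\operatorname{Prob}(|Y_1|\le\varepsilon)\le C\varepsilon^2,\quad
\operatorname{Prob}(|Y|\le\varepsilon)\le C\varepsilon^3,\quad
\operatorname{Prob}(|Y_1\wedge Y_2|\le\varepsilon)\le C\varepsilon^{1/2}.
\end{equation}
So the inverses of these three quantities have bounded moments of all
orders below $2$, $3$ and $1/2$, respectively. We multiply the
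inequalities~(\ref{slabs}) raised to the powers $\frac{19}{20}$,
$\frac{19}{20}$ and $\frac1{10}$, whose sum is two:
\begin{equation}
\rho^2\le C\,D^{-21/20}\,|Y_1|^{-19/20}\,|Y|^{-19/20}\,
|Y_1\wedge Y_2|^{-1/10}.
\end{equation}
Since $\frac{19}{40}+\frac{19}{60}+\frac15=\frac{119}{120}<1$, H\"older's
inequality gives $\E\rho^2\le CD^{-21/20}$. With eqs.~(\ref{sector}),
(\ref{Wstar}) and~(\ref{area}), this implies
\begin{equation}
\A_R\le C\,\tau^2r^2\,(\tau r^2)^{-21/20}\le C\,r^{-1/10}.
\end{equation}
On the other hand, eq.~(\ref{firstgain}) gives
$\A_R\le Cr^2\bar R^{-\delta}$. The geometric mean of the two bounds, with
weights $\frac{20}{21}$ and $\frac1{21}$, is $C\bar R^{-\delta/21}$. Thus
eq.~(\ref{goal}) holds for all bare self-energies with at least three
vertices.

\subsection{The renormalized theory}

We take the counterterm
\begin{equation}
K_M=\Sigma_{\rm tadpole}[G]+\Sigma_{\rm sunset}[\Delta_M],
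\label{counterterm}
\end{equation}
summed over the cyclic orderings. The first term amounts to normal
ordering with respect to the full two-point function (compare
ref.~\cite{EMS}). It contains an explicit factor $g$, so it is defined
order by order. By eq.~(\ref{Dyson}), a graph that survives in $\Sigma$ is
a skeleton other than the tadpole whose lines may carry strings of
smaller surviving graphs. If the skeleton is a sunset, at least one such
string is present.

We show by induction on the number of vertices that every surviving
graph is admissible. Its insertions are admissible by the induction
hypothesis, so eq.~(\ref{goal}) holds by one of the two preceding
subsections, uniformly in $p$ and for either root. Up to a sign, each
external momentum is a product of three internal ones. Therefore
$\|p\|,\|p'\|\le C\bar R^3$ in every nonempty sector, and the sum over
sectors gives eq.~(\ref{admissible}) for any $\eta<\delta/3$.

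It follows that $G$ is finite at each order. A graph with $N\ge4$ is a
skeleton with admissible insertions, and is finite by
eq.~(\ref{firstgain}). Together with section~\ref{divergent}, this proves
our first result.

\medskip\noindent
\emph{For the filiform algebra, any Euclidean metric and any $m>0$, the
tadpole and the sunset are the only divergent skeletons. With the
counterterm~(\ref{counterterm}) and a coupling $g$ independent of the
cutoff, every connected Green function is finite at every order in $g$.}

\section{The Heisenberg model}

We now set $\sigma=0$. The double commutator vanishes, and the coupling
has to be renormalized.

\subsection{The planar bubble}

By a \emph{bubble} we mean two lines that join two distinct vertices and
bound a face of the ribbon graph. If the other half-lines carry $k_1,k_2$
at one vertex and $k_3,k_4$ at the other, integration over the two lines
leaves $\delta(k_1\circ k_2\circ k_3\circ k_4)$ times
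\begin{equation}
B_M(P)=\int\frac{d^4q}{(2\pi)^4}\,\Delta_M(q)\,\Delta_M(P-Aq),\qquad
P=k_1\circ k_2,\qquad A=1-\tfrac12\ad_P ,
\end{equation}
where $P-Aq=(-q)\circ P$. This is an even function of $P$, being the group
convolution of an even function with itself.

The map $\ad_P$ has rank at most one and square zero. In a suitable
orthonormal basis, $A$ is therefore the unit matrix plus one off-diagonal
entry $\alpha$, equal to half the operator norm of $\ad_P$. Note that
$\alpha$ is comparable to $|P_\perp|$, and that
$\det[x+(1-x)A^TA]=1+\alpha^2x(1-x)$. With Schwinger parameters $sx$ and
$s(1-x)$, the Gaussian integral over $q$ gives
\begin{equation}
B_M(P)=\frac1{16\pi^2}\int_0^1\frac{dx}{\sqrt{1+\alpha^2x(1-x)}}\;
E_1\!\left(\frac{m^2+Q_x}{M^2\min(x,1-x)}\right).
\end{equation}
Here $E_1(y)=\int_y^\infty e^{-s}ds/s$, and
$Q_x=\min_q[xq^2+(1-x)(P-Aq)^2]$ lies between $0$ and $P^2$. The same
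square root occurs in the six-dimensional $\Phi^3$ self-energy of
ref.~\cite{RS}. We write $B_M=B_M^{\rm div}+B_M^{\rm ren}$, with
\begin{equation}
B_M^{\rm div}(P)=\frac{c(P)}{16\pi^2}\ln\frac{M^2}{m^2},\qquad
c(P)=\int_0^1\frac{dx}{\sqrt{1+\alpha^2x(1-x)}}
=\frac2\alpha\arctan\frac\alpha2 .
\label{cP}
\end{equation}
For $[x^1,x^2]=i\kappa x^3$ in Cartesian coordinates,
$\alpha=\frac12|\kappa|\sqrt{P_1^2+P_2^2}$. The divergence is not
polynomial in $P$, so a constant change of $g$ cannot absorb it.

The function $E_1(y)-\max(0,-\ln y)$ is bounded and has a limit as
$y\to0$. Moreover $1+\alpha^2x(1-x)\ge(1+\alpha^2)x(1-x)$, and
$\ln\min(x,1-x)$ is integrable against $dx/\sqrt{x(1-x)}$. Hence
$B_M^{\rm ren}(P)$ converges for each $P$ as $M\to\infty$ and, uniformly
in $M\geq m$,
\begin{equation}
|B_M^{\rm ren}(P)|\le C\,\frac{\ln(2+\|P\|)}{1+|P_\perp|}.
\label{Bren}
\end{equation}

\subsection{The bare coupling}

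Define the formal series $g_M(P)$ by
\begin{equation}
\frac1{g_M(P)}=\frac1g-\frac{c(P)}{16\pi^2}\ln\frac{M^2}{m^2},
\label{bare}
\end{equation}
and replace $g$ by $2g_M(k_1\circ k_2)-g$ in the momentum-space form of
the quartic interaction. After the sum over cyclic rotations, a vertex
has the weight $-g$ plus a counterterm
\begin{equation}
-\bigl(g_M(P)-g\bigr)=\sum_{n\ge1}(-g)^{n+1}
\bigl(-B_M^{\rm div}(P)\bigr)^n
\label{vertexct}
\end{equation}
for each of its two channels, $P=k_1\circ k_2$ and $P=k_2\circ k_3$. As
the quadratic counterterm we take
$K_M=\sum_\gamma\Sigma_\gamma[\Delta_M]$, computed with these vertices.
Then eq.~(\ref{Dyson}) gives $G=\Delta_M$, and only skeletons with $N\ge4$
and no insertions remain.

In a skeleton, two bubbles that meet at a vertex occupy opposite corners
of it. Otherwise they would share a line, and two vertices would be
joined by three lines. The bubbles therefore form chains with no
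vertices in common. No chain is closed, since the graph has legs. All the
bubbles of a chain carry the same momentum $P$, and a chain of $n$
bubbles acts as a single vertex with weight $(-g)^{n+1}B_M(P)^n$.

The $n$-th term of eq.~(\ref{vertexct}) can be drawn as a chain of $n$
marked bubbles, each of which stands for $-B_M^{\rm div}$. Contracting a
chain clearly preserves the skeleton property. So does expanding a vertex
into a chain. Indeed, suppose that only two half-lines leave a set of
vertices of the expanded graph. If the set divides a marked bubble, these
half-lines belong to that bubble, and adding its other vertex gives
another such set. Repeating this, we reach a set that divides no marked
bubble, which contradicts the skeleton property of the original graph.

Skeletons with counterterm vertices thus correspond one to one to
ordinary skeletons with an arbitrary subset of their bubbles marked. The
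sum over the subsets replaces $B_M$ by $B_M^{\rm ren}$ in every bubble.

\subsection{Convergence}

Contract each maximal chain to a \emph{chain vertex}, with weight
$B_M^{\rm ren}(P)^n$, $n\geq1$. The reduced graph is again a skeleton. We
replace its propagators by $\Delta$ and its weights by the
bound~(\ref{Bren}). By dominated convergence it suffices to prove
eq.~(\ref{goal}) for the resulting positive integral.

In a sector, the logarithms contribute a fixed power of
$\ln(2+R_0+\bar R)$, which does not affect eq.~(\ref{goal}). Apart from
them, each chain vertex supplies a factor $(1+|P_\perp|)^{-1}\le1$, which
may be kept inside the average $\Pb$. By eqs.~(\ref{Wstar})
and~(\ref{cycle}), it is enough to show that
\begin{equation}
W^*\Pb\le C\,R_0^{1/2}\,\tau^{-1/2}R_h^{-1/4}.
\label{goal2}
\end{equation}
Recall that $W^*\le1$. Let $\ell\ge2$ be the number of lines in the cycle
of $h$.

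Suppose first that $\ell\ge3$. Let $R'$ be the largest scale of a loop
line $f\ne h$ that belongs to $\Cut_t$ for some $t$ on the cycle, with
$R'=1$ if there is none. If $R'>R_h^{1/2}$, take such $f$ and $t$ with
$R_f=R'$. By eqs.~(\ref{components}) and~(\ref{parity}), $z_t$ contains
the monomial $a_hb_f$ with a coefficient of modulus at least $1/2$.
Equation~(\ref{sublevel}) gives
\begin{equation}
\Pb\le C\left(\frac{R_t}{R_hR'}\right)^{1/2}\le C\,\tau^{-1/2}R_h^{-1/4}.
\end{equation}
If $R'\le R_h^{1/2}$, start from the scales that define $W^*$ and lower
all the lines of the cycle from $R_h$ to $R'$. The tree remains maximal,
so the new value of $W$ is at most one by eq.~(\ref{Weinberg}). One loop
line and $\ell-1$ tree lines have been changed, whence
\begin{equation}
W^*\le(R'/R_h)^{2\ell-4}\le R_h^{-1}.
\end{equation}

Suppose now that $\ell=2$, so that $h$ and a tree line $t$ join the same
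vertices $v$ and $v'$. The product~(\ref{word}) for the root momentum has
the form
\begin{equation}
u\circ k_h\circ y\circ(-k_h)\circ u'=u\circ y\circ u'+[k_h,y],
\label{rootword}
\end{equation}
where $u$, $y$ and $u'$ do not contain $k_h$, and we have used that
commutators are central. The four half-lines leaving $\{v,v'\}$ are
distributed over the two sides of the cycle, and $y$ is the product of
their momenta on the side away from the root. This product is empty
precisely when $h$ and $t$ bound a face.

If it is not empty, $y_\perp$ is the sum of the transverse momenta of one,
two or three distinct lines or legs. This sum cannot vanish identically.
If it did, it would be a linear combination of the transverse
conservation laws of the vertices. Take the set of vertices at which the
coefficient of this combination has a given nonzero value. Every
half-line leaving that set appears in the sum, so at most three leave
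it, which is impossible in a skeleton. Hence $y_\perp$ contains some free
momentum $k_{f\perp}$, $f\neq h$, with a nonzero integer coefficient, and
the $z$ component of eq.~(\ref{rootword}) contains $a_hb_f$ with that
coefficient. This component is at most $R_0$ in modulus, so
eq.~(\ref{sublevel}) gives $\Pb\le C(R_0/R_h)^{1/2}$.

Finally, let $h$ and $t$ bound a face of the reduced graph. They did not
form a bubble in the original graph, since all bubbles have been
contracted. Thus one of $v,v'$ is a chain vertex, and $h$ and $t$ are
attached to opposite ends of its chain. The momentum $P$ of that chain is
the product of the momentum of one line of the cycle and of one momentum
from outside the cycle. So $P_\perp$ equals $\pm k_{h\perp}$ plus terms
independent of $k_h$, and
\begin{equation}
\Pb\le\E\,(1+|P_\perp|)^{-1}\le C/R_h .
\end{equation}
Equation~(\ref{goal2}) holds in all cases, and we have our second result.

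\medskip\noindent
\emph{For the Heisenberg algebra, any Euclidean metric and any $m>0$, let
the quadratic counterterm be fixed by $G=\Delta_M$ and the bare coupling
by eq.~(\ref{bare}). Then every connected Green function is finite at
every order in $g$. In this scheme the flow of the coupling is, to all
orders,}
\begin{equation}
M\frac{\partial g_M(P)}{\partial M}
=\frac{g_M(P)^2}{4\pi^2\alpha}\,\arctan\frac\alpha2 .
\end{equation}

\section{Discussion and conclusions}

We have renormalized Euclidean $\lambda\Phi^4$ theory to all orders on
every four-dimensional space with nonzero nilpotent structure constants,
thereby extending the first-order calculations of refs.~\cite{BG,RS}. The
propagator is the commutative one and the group of momenta is not
compact, so the improvement is due entirely to the conservation law at
the vertices. Unlike the phases produced by a constant commutator, this
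law also acts on planar graphs. In the filiform model it makes all
skeletons with four or more legs finite, and also all two-point skeletons
beyond two loops. In the Heisenberg model it leaves the planar bubble as
the only divergence of the skeletons with four or more legs.

The renormalized amplitudes may still be singular at exceptional
momenta. They are locally finite measures, however, so these
singularities are integrable and generate no new divergences at higher
orders. This uses our choice of scheme, in which the nonlocal tadpole is
subtracted together with its finite part. The bounds are not uniform as
$\Lambda^{\mu\nu}{}_\omega\to0$, where the commutative divergences must
reappear.

The result for the Heisenberg model is the weaker of the two, because the
whole self-energy is subtracted there. We have not determined which of
its skeletons actually diverge. We also make no claim about the summation
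of the perturbation series or about Lorentzian signature. In particular,
the estimates need a positive definite metric, and they do not apply to
the time-dependent model of ref.~\cite{RS}, although its algebra is the
filiform one.

\end{document}
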